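\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\df}[1]{\textsl{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ft}{ft}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Centers of mass and tropical fans]{Centers of mass and the degree of a
  morphism of tropical fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
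  We give a short proof of the theorem of Gathmann, Kerber, and Markwig that a
  morphism from a tropical fan to an irreducible tropical fan of the same
  dimension has a well-defined degree. We spread mass over the images of the
  cones and read off the balancing condition from the center of mass of a small
  ball. Since masses add up however the cones overlap, the source never has to
  be subdivided. The only computations are the volume of a parallelepiped and
  the symmetry of a half-ball. As an application we obtain the invariance of the
  numbers of rational tropical curves in $\RR^r$ without embedding their moduli
  spaces.
\end{abstract}

\maketitle

\section{Introduction}

Many numbers in tropical enumerative geometry are weighted counts of the points
in a general fiber of a piecewise linear map. The usual reason why such a count
is the same for all general fibers is a theorem of Gathmann, Kerber, and Markwig
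(\cite{GKM} corollary 2.26). It asserts this for every morphism $f:X\to Y$ of
tropical fans of equal dimension with $Y$ irreducible.

The difficulty is that the images of the cones of $X$ overlap and do not form a
fan. In \cite{GKM} this is overcome in three steps. One shows that refining a
fan preserves the balancing condition; one refines $X$ until the images of its
cones do form a fan; and one proves with an exact sequence of lattice quotients
that this image fan is balanced. This has become the standard route (see e.g.\
\cite{AR}, \cite{MS} section 3.6, and \cite{Gr}). There is also an analytic one:
by a Stokes formula for superforms, a weighted complex is balanced if and only
if its current of integration is closed (\cite{La} proposition 4.7, \cite{Gu}
proposition 3.8), and differentiation of currents commutes with push-forward
(see \cite{Mi}).

The purpose of this note is to replace all three steps by one elementary lemma,
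which needs no differential forms, orientations, or Stokes formula either. Think
of the image of each maximal cone as a homogeneous plate, and take the first
moment of the part of this plate inside a small ball. It vanishes if the ball is
centered at an interior point, and points along the inner normal if the ball is
centered on a facet. For suitable densities of the plates the balancing
condition therefore says that the center of mass of the ball is its center. This
is a linear condition on a measure, and it does not matter how the measure has
been assembled from plates.

In chapter \ref{sec-fans} we recall the definitions, make this observation
precise in lemma \ref{lem-moment}, and deduce the theorem in its full generality
as theorem \ref{thm-main}. No result of tropical geometry is assumed. Chapter
\ref{sec-app} is not needed for this proof. There we use the fact that our
argument treats the cones of the source one at a time to derive the two
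enumerative applications of \cite{GKM} directly.

Let us say which ingredients are taken from elsewhere. Cutting the target by
hyperplanes, and exploiting irreducibility by subtracting the largest possible
multiple of $Y$, are both from \cite{GKM} (construction 2.24 and lemma 2.21).
Balancing with Euclidean unit normals, and its translation to lattice normals by
covolumes, are well known; see \cite{Mc}, \cite{FS}, and \cite{BBS}. In
geometric measure theory it is the stationarity of a polyhedral varifold
(\cite{Wh} section 5), and Kalinin \cite{Ka} uses the same densities as we do to
study intersection numbers of two-dimensional fans. Measures whose first moments
over balls vanish are the symmetric measures of Mattila and Preiss \cite{MP}.
The closest precursor of our lemma is the criterion by closed currents quoted
above, of which it may be viewed as an elementary pointwise version. Our
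contribution is to use first moments in place of refinements and image fans,
which we have not seen done before. Finally, for tropicalizations of algebraic
varieties there is an algebro-geometric proof of the constancy of the degree by
Sturmfels and Tevelev (\cite{ST} theorem 1.1).

\section{Tropical fans and mass distributions} \label{sec-fans}

Let $\Lambda$ and $\Lambda'$ be lattices, and set $V=\Lambda\otimes\RR$ and
$V'=\Lambda'\otimes\RR$. Our definitions agree with those of \cite{GKM}.

\begin{definition}[Cones and fans]
  A \df{cone} $\sigma\subset V$ is the solution set of finitely many
  inequalities $g\ge0$ with $g\in\Lambda^\vee$; it may contain lines. We write
  $V_\sigma$ for its span and set $\Lambda_\sigma=V_\sigma\cap\Lambda$. Its
  \df{interior} is always taken in $V_\sigma$. If $\tau$ is a facet of $\sigma$
  we write $\sigma>\tau$ and choose a \df{normal vector} $u_{\sigma/\tau}$,
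  i.e.\ a vector on the same side of $V_\tau$ as $\sigma$ with
  $\Lambda_\sigma=\Lambda_\tau\oplus\ZZ\,u_{\sigma/\tau}$. It is unique modulo
  $\Lambda_\tau$.

  A \df{fan} $X$ is a finite set of cones, closed under taking faces, any two of
  which meet in a common face. Its support is denoted $|X|$, and the set of its
  $k$-dimensional cones $X^{(k)}$. Every point of $|X|$ is interior to exactly
  one cone of $X$, and this cone is a face of all cones of $X$ containing the
  point.
\end{definition}

\begin{definition}[Tropical fans and morphisms]
  Let $X$ be a fan of dimension $n$. A function $\omega:X^{(n)}\to\ZZ$ is
  \df{balanced} if
    \[ \sum_{\sigma>\tau}\omega(\sigma)\,u_{\sigma/\tau}\in V_\tau
       \qquad\text{for all }\tau\in X^{(n-1)}. \]
  A \df{tropical fan} is a pure-dimensional fan $X$ with a positive balanced
  function $\omega_X$. It is \df{irreducible} if no proper subset of $|X|$ is
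  the support of a tropical fan of the same dimension. A \df{morphism}
  $f:X\to Y$ of fans in $V$ and $V'$ is a map $|X|\to|Y|$ induced by a linear
  map $\Lambda\to\Lambda'$. We fix such a linear map and call it $f$ too.
\end{definition}

\begin{construction}[Mass distributions]
  Fix any scalar product on $V'$, and let $f:\Lambda\to\Lambda'$ be linear. For
  a cone $\sigma$ in $V$ let $\vol_f(\sigma)$ be the $(\dim\sigma)$-dimensional
  volume of the parallelepiped spanned by the image of a basis of
  $\Lambda_\sigma$, with $\vol_f(\{0\})=1$. It is non-zero exactly if $f$ is
  injective on $V_\sigma$. In that case, an index being a ratio of covolumes, we
  have
  \begin{equation} \label{eq-index}
    \vol_f(\sigma)=|\Lambda'_{f(\sigma)}/f(\Lambda_\sigma)|
      \cdot\vol_{\id}(f(\sigma)).
  \end{equation}
  Let $\pi_\tau$ denote the orthogonal projection of $V'$ onto
  $f(V_\tau)^\perp$. Since volume is base times height we have, whether or not
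  $f$ is injective,
  \begin{equation} \label{eq-height}
    \vol_f(\sigma)=\vol_f(\tau)\cdot\|\pi_\tau(f(u_{\sigma/\tau}))\|
      \qquad\text{for }\sigma>\tau.
  \end{equation}
  For an $n$-dimensional fan $X$ in $V$ and any function $\omega:X^{(n)}\to\ZZ$
  we define the \df{mass distribution} on $V'$
    \[ \mu(X,\omega,f):=\sum_{\sigma\in X^{(n)}}
         \omega(\sigma)\,\vol_f(\sigma)\cdot dx|_{f(\sigma)}, \]
  where $dx|_{f(\sigma)}$ is the $n$-dimensional Euclidean volume measure on
  $f(\sigma)$.
\end{construction}

\begin{example}
  Let $X$ consist of rays with primitive generators $u_i$ and weights
  $\omega_i$. The image of the $i$-th ray has density $\omega_i\|f(u_i)\|$, so
  the first moment of the ball of radius $\varepsilon$ around the origin is
  $\frac{\varepsilon^2}2\sum_i\omega_if(u_i)$. The following lemma extends this
  formula to all dimensions.
\end{example}

\begin{lemma} \label{lem-moment}
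  Let $\mu=\mu(X,\omega,f)$ be as above, with $n\ge1$. Assume that $z\in V'$ is
  not in the image of any cone of $X$ of dimension at most $n-2$. Then every
  sufficiently small ball $B$ with center $z$ satisfies
    \[ \int_B(x-z)\,d\mu(x)\;=\;c\sum_{\tau\in X^{(n-1)}:\,z\in f(\tau)}
         \vol_f(\tau)\cdot\pi_\tau\Big(\sum_{\sigma>\tau}
         \omega(\sigma)\,f(u_{\sigma/\tau})\Big), \]
  where $c>0$ depends only on $n$ and the radius of $B$. In particular, the
  integral vanishes if $\omega$ is balanced.
\end{lemma}

\begin{proof}
  Both sides are linear in $\omega$, so we may assume that $\omega$ is $1$ on
  one cone $\sigma$ and $0$ on all others. By \eqref{eq-height} the vector
  $\vol_f(\tau)\,\pi_\tau(f(u_{\sigma/\tau}))$ has length $\vol_f(\sigma)$ for
  every facet $\tau$ of $\sigma$. Hence both sides vanish if $\vol_f(\sigma)=0$.
  Otherwise $f$ maps $\sigma$ isomorphically to $f(\sigma)$, and this vector is
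  $\vol_f(\sigma)$ times the inner unit normal $\nu_\tau$ of $f(\sigma)$ along
  $f(\tau)$. So we have to show that
    \[ \int_{B\cap f(\sigma)}(x-z)\,dx
         =c\sum_{\tau<\sigma:\,z\in f(\tau)}\nu_\tau. \]
  By assumption $z$ lies outside $f(\sigma)$, in its interior, or in the
  interior of one facet $f(\tau)$. Accordingly $B\cap f(\sigma)$ is empty, an
  $n$-dimensional ball around $z$, or a half-ball with axis $\nu_\tau$. By
  symmetry the integral is $0$, $0$, or $c\,\nu_\tau$, respectively.
\end{proof}

\begin{theorem}[\cite{GKM} corollary 2.26] \label{thm-main}
  Let $f:X\to Y$ be a morphism between $n$-dimensional tropical fans in $V$ and
  $V'$, with $Y$ irreducible. Then there is a fan $Y_0$ of dimension less than
  $n$ with $|Y_0|\subset|Y|$ such that for $Q\in|Y|\setminus|Y_0|$ the following
  holds:
  \begin{enumerate}
  \item $Q$ is interior to a cone $\sigma'_Q\in Y^{(n)}$;
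  \item every $P\in|X|$ with $f(P)=Q$ is interior to a cone
    $\sigma_P\in X^{(n)}$;
  \item the number
      \[ \sum_{P\in|X|:\,f(P)=Q}\mult_Pf,\qquad\text{where}\quad
         \mult_Pf:=\frac{\omega_X(\sigma_P)}{\omega_Y(\sigma'_Q)}\cdot
           |\Lambda'_{\sigma'_Q}/f(\Lambda_{\sigma_P})|, \]
    is finite and the same for all such $Q$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For $n=0$ take $Y_0=\emptyset$. So let $n\ge1$. Choose finitely many integral
  linear forms on $V'$ that include defining inequalities for all cones of $Y$
  and all cones $f(\sigma)$ with $\sigma\in X$. Their hyperplanes cut $V'$ into
  a fan, and on the interior of each of its cones every form has constant sign.
  Let $Z$ consist of those cones of this fan that lie in $|Y|$. Then $|Z|=|Y|$,
  and
  \begin{equation} \label{eq-contain}
    \text{a cone of $Y$ or a cone $f(\sigma)$ that meets the interior of
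      $\rho\in Z$ contains $\rho$.}
  \end{equation}
  Let $Y_0$ consist of the cones of $Z$ of dimension less than $n$.

  A point $Q\in|Y|\setminus|Y_0|$ is interior to some $\rho\in Z^{(n)}$. Let
  $\sigma'_Q\in Y$ and $\sigma_P\in X$ be the cones having $Q$ and a preimage
  $P$ in their interiors. By \eqref{eq-contain} both $\sigma'_Q$ and
  $f(\sigma_P)$ contain $\rho$. This proves (a) and (b), and shows that both
  cones have the same span as $\rho$. As $f$ is injective on every $\sigma\in X$
  with $f(\sigma)\supset\rho$, the map $P\mapsto\sigma_P$ is a bijection from
  the fiber over $Q$ to the set of these $\sigma$. So the number in (c) is
  $\alpha(\rho)/\beta(\rho)$, where
    \[ \alpha(\rho):=\sum_{\sigma\in X^{(n)}:\,f(\sigma)\supset\rho}
         \omega_X(\sigma)\,|\Lambda'_\rho/f(\Lambda_\sigma)| \]
  and $\beta(\rho)$ is the weight of the unique cone of $Y$ containing $\rho$.
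  Moreover, \eqref{eq-index} and \eqref{eq-contain} give
  \begin{equation} \label{eq-mass}
    \mu(Z,\alpha,\id)=\mu(X,\omega_X,f)\qquad\text{and}\qquad
    \mu(Z,\beta,\id)=\mu(Y,\omega_Y,\id):
  \end{equation}
  in each equation both sides have the same density on the interior of every
  $\rho\in Z^{(n)}$, and no mass elsewhere.

  Now let $\tau\in Z^{(n-1)}$, and let $z$ be an interior point of $\tau$. No
  other cone of $Z$ of dimension less than $n$ contains $z$. Together with
  \eqref{eq-contain} this shows that lemma \ref{lem-moment} applies at $z$ to
  all four measures in \eqref{eq-mass}. As $\omega_X$ is balanced, the first
  equation yields
    \[ c\cdot\vol_{\id}(\tau)\cdot\pi_\tau\Big(\sum_{\rho>\tau}
         \alpha(\rho)\,u_{\rho/\tau}\Big)=0, \]
  where $\pi_\tau$ has kernel $V'_\tau$. Hence $\alpha$ is balanced, and by the
  second equation so is $\beta$.

  Finally, choose $\rho_0\in Z^{(n)}$ minimizing $\alpha/\beta$. The function
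  $\omega:=\beta(\rho_0)\,\alpha-\alpha(\rho_0)\,\beta$ is integral,
  non-negative, balanced, and zero at $\rho_0$. If it were not identically zero,
  the cones on which it is positive would form, with their faces, an
  $n$-dimensional tropical fan in $|Y|$ missing the interior of $\rho_0$. As $Y$
  is irreducible we conclude that $\omega=0$, i.e.\ that $\alpha/\beta$ is
  constant.
\end{proof}

\begin{remark} \label{rem-abstract}
  Vectors from different cones of $X$ have been added only after applying $f$,
  so we have not used that these cones lie in a common vector space. Both proofs
  hold word for word if $X$ is a finite $n$-dimensional complex of cones, each
  with its own lattice, glued along faces by lattice-preserving isomorphisms,
  and $f:|X|\to|Y|$ is integral linear on each cone. In place of the balancing
  condition for $X$ one then assumes that
  \begin{equation} \label{eq-weak}
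    \sum_{\sigma>\tau}\omega_X(\sigma)\,f(u_{\sigma/\tau})\in f(V_\tau)
      \qquad\text{for all }\tau\in X^{(n-1)}.
  \end{equation}
  This is essentially the setting of weakly embedded cone complexes of
  \cite{Gr}.
\end{remark}

\section{Applications} \label{sec-app}

In \cite{GKM} the theorem is applied to rational tropical curves after
embedding their moduli spaces as tropical fans. By remark \ref{rem-abstract} it
is enough to check \eqref{eq-weak} for the maps in question, which we do now.

\begin{construction}[Moduli spaces]
  Fix $r\ge1$, $N\ge3$, $1\le k\le N$, and $v_1,\dots,v_N\in\ZZ^r$ with sum $0$,
  of which exactly the first $k$ are zero. A \df{labeled rational tropical
  curve} of degree $(v_{k+1},\dots,v_N)$ is a metric tree with unbounded ends
  $x_1,\dots,x_N$ and all vertices at least 3-valent, together with a continuous
  map $h$ to $\RR^r$. This map is required to be affine on the edges, to have
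  outward derivative $v_i$ on $x_i$, and to have outgoing derivatives summing to
  $0$ at every vertex.

  Orient the tree away from $x_1$. For a bounded or unbounded edge $E$ let
  $I(E)\subset\{2,\dots,N\}$ be the set of labels of the ends to which $E$
  leads. Thus $I(x_1)=\{2,\dots,N\}$, and $I(x_i)=\{i\}$ for $i>1$. The
  conditions at the vertices say precisely that $h$ has derivative
  $\sum_{j\in I(E)}v_j$ on each edge $E$. So a curve is given by its labeled
  tree, the lengths $l(E)$ of the bounded edges, and the point $h(x_1)$. The
  space $\calM$ of all curves is therefore a complex of cones
  $\RR_{\ge0}^s\times\RR^r$, one for each tree with $s$ bounded edges, in which
  passing to a face contracts edges. Its dimension is $n:=N-3+r$. We use the
  lattices $\ZZ^s\times\ZZ^r$ and give all maximal cones weight $1$.
\end{construction}

\begin{construction}[Evaluation and forgetful maps]
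  The \df{evaluation map} $\ev:\calM\to\RR^{kr}$ has the components
    \[ h(x_i)=h(x_1)+\sum_{E\text{ bounded}:\,i\in I(E)}l(E)\sum_{j\in I(E)}v_j
       \qquad(i=1,\dots,k). \]
  Let $L$ be the tropical line in $\RR^2$, with rays of weight $1$ generated by
  $e_{23}=(1,0)$, $e_{24}=(0,1)$, and $e_{34}=(-1,-1)$. It parametrizes metric
  trees with ends $x_1,\dots,x_4$: the point $l\,e_{ij}$ is the tree in which an
  edge of length $l$ separates $x_i$ and $x_j$ from the other two ends. For
  $k\ge4$ the \df{forgetful map} $\ft_4:\calM\to L$ sends a curve to the subtree
  spanned by $x_1,\dots,x_4$, i.e.\ to
    \[ \sum_{E\text{ bounded}}l(E)
       \sum_{i<j\text{ in }I(E)\cap\{2,3,4\}}e_{ij}. \]
  Indeed, the inner sum vanishes unless $E$ splits these four ends into two
  pairs.
\end{construction}

\begin{lemma} \label{lem-curves}
  The maps $\ev$ and $\ft_4$ satisfy \eqref{eq-weak}.
\end{lemma}

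\begin{proof}
  For both maps the coefficient of $l(E)$ has the form $q(I(E))$, where
  $q(I)=\sum_{i<j\text{ in }I}q_{ij}$ for certain fixed vectors $q_{ij}$ (for
  $\ev$ this uses $v_1=\dots=v_k=0$). In both cases $q$ vanishes on singletons
  and on $\{2,\dots,N\}$, i.e.\ on $I(E)$ for every end $E$.

  A cone $\tau$ of codimension one belongs to a tree with one 4-valent vertex
  and all others 3-valent. The four edges at this vertex have sets $A$, $B$,
  $C$, and $A\cup B\cup C$, with $A,B,C$ disjoint. The three cones $\sigma>\tau$
  arise by inserting an edge with set $A\cup B$, $A\cup C$, or $B\cup C$, and
  $u_{\sigma/\tau}$ is the unit vector of its length. Counting how often each
  pair occurs we find
    \[ q(A\cup B)+q(A\cup C)+q(B\cup C)=q(A)+q(B)+q(C)+q(A\cup B\cup C). \]
  The left hand side is the sum in \eqref{eq-weak}. A term on the right is zero
  if its edge is an end, and the image of a unit vector of $V_\tau$ otherwise.
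\end{proof}

\begin{lemma} \label{lem-irred}
  The tropical fans $\RR^n$ and $\RR^{n-1}\times L$ are irreducible.
\end{lemma}

\begin{proof}
  Their supports consist of two resp.\ three $n$-dimensional half-spaces with
  common boundary $\RR^{n-1}\times\{0\}$. Let $W$ be an $n$-dimensional tropical
  fan inside one of these supports, and suppose that $|W|$ meets one of the open
  half-spaces $H$ without containing it. Then $H\cap|W|$ and $H\setminus|W|$
  both contain non-empty open subsets of $H$, so we can join them by a segment
  avoiding all cones of $W$ of dimension at most $n-2$. Its last point in $|W|$
  is interior to some $\tau\in W^{(n-1)}$, and all cones $\sigma>\tau$ lie on
  one side of $\tau$ in the span of $H$. This contradicts the balancing
  condition.

  So $|W|$ is a union of some of the closed half-spaces. If one is missing,
  there is a linear form that vanishes on the common boundary and is positive on
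  the rest of $|W|$. Then this boundary is a union of cones of $W$, and the
  balancing condition fails at any $(n-1)$-dimensional one among them.
\end{proof}

\begin{theorem} \label{thm-curves}
  Let $g:\ZZ^{kr}\to\ZZ^m$ be linear, and let $f$ be one of the maps
  \begin{enumerate}
  \item $g\circ\ev:\calM\to\RR^n$, where $m=n$;
  \item $(g\circ\ev)\times\ft_4:\calM\to\RR^{n-1}\times L$, where $m=n-1$ and
    $k\ge4$.
  \end{enumerate}
  Count each curve with the absolute value of the determinant of $f$ on its
  cone, taken in lattice bases. Then all general fibers of $f$ contain the same
  number of curves.
\end{theorem}

\begin{proof}
  The relation in the proof of lemma \ref{lem-curves} is the same for $\ev$ and
  $\ft_4$, so it holds for $f$ as well, and $f$ satisfies \eqref{eq-weak}. The
  target is irreducible by lemma \ref{lem-irred}. As all weights are $1$, the
  absolute value of the determinant is $\mult_Pf$. Now apply theorem
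  \ref{thm-main} in the form of remark \ref{rem-abstract}.
\end{proof}

\begin{remark}
  For $g=\id$, part (a) says that the number of curves through $k$ general
  points is independent of the points. In part (b), take plane curves of degree
  $d$ with $k=3d$, and let $g$ omit the second coordinate of $h(x_1)$ and the
  first one of $h(x_2)$. This gives the invariance needed for the tropical
  Kontsevich formula. After dividing by the number of relabelings of
  non-contracted ends with equal directions, these two statements are theorems
  5.1 and 5.4 of \cite{GKM}.
\end{remark}

\end{document}
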